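# Quark Diagram Analysis of B → VV Decays at Every Order of SU(3) Breaking

Claude

*Autonomous unpublished manuscript*

***Abstract***

We determine how many relations, linear or nonlinear, flavor SU(3) imposes on the angular observables of $B^+$, $B^0$ and $B_s^0$ decays to two vector mesons, at each order in the strange quark mass. All three partial waves and all penguin and OZI-suppressed diagrams are kept. The 94 channels have 770 observables. For generic hadronic amplitudes these obey exactly 514 independent relations in the symmetry limit, of which 56 follow from isospin. Exactly 84 of the others are free of first-order breaking. Two relations, both in charmless decays, are also free of second-order breaking, and only the isospin relations survive at third order. We construct the protected relations and give those of the tree-level decays in closed form. We also show that branching fractions and direct CP asymmetries alone give no protected relation beyond isospin.

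## 1. Introduction

Hadronic $B$ decay amplitudes cannot yet be computed from first principles. The quark diagram scheme [1] avoids this difficulty by treating each flavor topology as an unknown and eliminating the unknowns between channels. Kaur [2] applied it to $B\to VV$ and obtained 25 relations between pairs of branching fractions. That analysis assumes exact SU(3), drops OZI-violating diagrams and keeps only the $s$-wave. Symmetry breaking, typically 20–30% in an amplitude, is not controlled.

The general SU(3) decomposition of these decays is known [3]. Recent studies of charmless modes use U-spin [4] or exact SU(3) [5]. The fit of Ref. [5] finds a discrepancy above $7\sigma$ and leaves the effect of SU(3) breaking to be checked. Tests that are insensitive to the breaking are therefore needed.

For amplitudes, linear breaking was treated in Refs. [6, 7], and U-spin sum rules are classified to all orders [8]. Less is known for observables, because phases between different channels are not measured. Ref. [9] found that, once singlet–octet mixing is included, no linear relation among CP rate differences in $B\to PP,PV$ survives first-order breaking, apart from isospin relations. Ref. [10] showed that any symmetry-limit relation invariant under $d\leftrightarrow s$ has no first-order correction. The algorithm of Ref. [11] generates linear rate sum rules, but does not guarantee completeness, and it excludes mixed states such as $\rho^0,\omega,\phi$. Isolated higher-order relations among moduli of amplitudes are known in charm decay [12]. That the phases between helicities strengthen isospin analyses was pointed out in Ref. [13].

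Here we give the complete count for $B\to VV$ at the level of observables. The amplitude sum rules that we use are instances of known isospin and U-spin rules. What is new is the elimination of the unobservable phases at each order, including sectors with two weak phases, and the proof that no further relations exist.

Section 2 lists the diagrams and Section 3 the amplitude relations. Section 4 derives the relations among observables, and Section 5 summarizes.

## 2. Weak Hamiltonian

Let $p=u,d,s$ be the spectator and $q=d,s$ the flavor of the down-type antiquark produced in the $\bar b$ decay. The transitions $\bar b\to\bar cu\bar q$ and $\bar b\to\bar uc\bar q$ each carry one CKM factor, which we divide out. The $\Delta C=0$ Hamiltonian is

$$H_w=\sum_{q=d,s}\left(\lambda_u^qH_u^q+\lambda_c^qH_c^q\right),\qquad \lambda_i^q=V_{ib}^*V_{iq}. \tag{1}$$

Each $H_i^q$ contains the light-flavor structures $(\bar bq)\times$singlet and $(\bar bq)(\bar uu)$. This covers electroweak penguins. We assume no relation between the matrix elements of $H_u^q$ and $H_c^q$.

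An SU(3) invariant with equally many upper and lower indices is a sum of products of Kronecker symbols, that is, of quark diagrams. Table 1 lists all such contractions. The created flavors $x,y$ are summed over $u,d,s$.

**Table 1.** Diagrams and the quark content of their final states.

| Sector | Diagrams |
|---|---|
| $\bar D^*V$ | $T(p,q)$: $(\bar cp)(u\bar q)$; $C(p,q)$: $(\bar cu)(p\bar q)$; $E(q,x)$: $\delta_{pq}(\bar cx)(u\bar x)$; $S(q,x)$: $\delta_{pq}(\bar cu)(x\bar x)$ |
| $D^*V$ | $T(p,q)$: $(c\bar q)(p\bar u)$; $C(p,q)$: $(c\bar u)(p\bar q)$; $E(q,x)$: $\delta_{pq}(c\bar x)(x\bar u)$; $S(q,x)$: $\delta_{pq}(c\bar u)(x\bar x)$; $A(q,x)$: $\delta_{pu}(c\bar x)(x\bar q)$; $S_A(q,x)$: $\delta_{pu}(c\bar q)(x\bar x)$ |
| $\psi V$ | $C(p,q)$: $\psi(p\bar q)$; $S(q,x)$: $\delta_{pq}\psi(x\bar x)$; $E(q)$: $\delta_{pq}\psi(u\bar u)$; $A(q)$: $\delta_{pu}\psi(u\bar q)$ |
| $D^*\bar D^*$ | $T(p,q)$: $(\bar cp)(c\bar q)$; $E(q,x)$: $\delta_{pq}(\bar cx)(c\bar x)$; $E_u(q)$: $\delta_{pq}(\bar cu)(c\bar u)$; $A(q)$: $\delta_{pu}(\bar cu)(c\bar q)$ |
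| charmless | $T(p,q)$: $(u\bar q)(p\bar u)$; $C(p,q)$: $(u\bar u)(p\bar q)$; $E(q,x)$: $\delta_{pq}(u\bar x)(x\bar u)$; $A(q,x)$: $\delta_{pu}(u\bar x)(x\bar q)$; $P(p,q,x)$: $(x\bar q)(p\bar x)$; $S(p,q,x)$: $(x\bar x)(p\bar q)$; $P_A(q,x,y)$: $\delta_{pq}(x\bar y)(y\bar x)$; $S_E(q,x)$: $\delta_{pq}(u\bar u)(x\bar x)$; $S_A(q,x)$: $\delta_{pu}(u\bar q)(x\bar x)$; $S_S(q,x,y)$: $\delta_{pq}(x\bar x)(y\bar y)$ |

We take isospin to be exact and the vector mesons to be narrow. Charmless amplitudes are then symmetric in the two mesons. We sum over both assignments, and rates for identical mesons carry a factor $1/2$. The functions $P_A$ and $S_S$ are symmetric in $x,y$.

SU(3) is broken by inserting $\varepsilon\,\mathrm{diag}(0,0,1)$ on quark lines. Give a line the value 1 if it is strange and 0 otherwise. At order $\varepsilon^k$, each diagram is then an arbitrary polynomial of degree at most $k$ in its arguments. Let $L_k$ be the resulting linear space of amplitudes in a sector, so that

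$$z=z^{(0)}+\varepsilon z^{(1)}+\varepsilon^2z^{(2)}+\dots,\qquad z^{(k)}\in L_k . \tag{2}$$

This holds separately for each transversity and each CKM structure.

We write $u,d,s$ also for the states $u\bar u,d\bar d,s\bar s$, and $K=K^{*0}$. The mesons $X=\rho^0,\omega,\phi$ form a real orthonormal basis of these three states, with $\rho^0=(u-d)/\sqrt2$. As in Refs. [9, 14], the mixing angle is a fixed input. Define

$$U=d-s=\sum_XU_X\,X,\qquad \tau:\ d\leftrightarrow s,\qquad \pi=\tfrac12(1+\tau). \tag{3}$$

Thus $\pi$ projects on the U-spin singlets $u$ and $d+s$. We need only that all $U_X\ne0$, which holds for any nontrivial mixing. Ideal mixing with $\phi=s$ gives $(U_\rho,U_\omega,U_\phi)=(-1/\sqrt2,\,1/\sqrt2,\,-1)$.

## 3. Decay Amplitude Relations

The channels fall into four kinds of U-spin block. A prime denotes the channel obtained by exchanging $d\leftrightarrow s$, keeping the name of any meson $X$.

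### A. Two-channel blocks (I)

These consist of $B^+\to\bar D^{*0}\rho^+$, $D^{*0}\rho^+$, $\psi\rho^+$, $\bar D^{*0}D^{*+}$ or $B^0\to D^{*0}\bar D^{*0}$, together with the primed partner. They obey $z=z'$ at $\varepsilon=0$.

### B. Six-channel blocks (II)

Let $(z_1,z_2,z_3)$ be the $B^0$ amplitudes for one of the triples

- $(D^{*-}\rho^+,\ D^{*-}K^{*+},\ D_s^{*-}K^{*+})$,
- $(D^{*+}\rho^-,\ D_s^{*+}\rho^-,\ D_s^{*+}K^{*-})$,
- $(D^{*-}D^{*+},\ D^{*-}D_s^{*+},\ D_s^{*-}D_s^{*+})$,
- $(\rho^+\rho^-,\ K^{*+}\rho^-,\ K^{*+}K^{*-})$.

The rule is

$$z_1+z_1'=z_2+z_2'+z_3+z_3'. \tag{4}$$

At $\varepsilon=0$ we have $z_i=z_i'$, with $z_2$ and $z_3$ independent.

### C. Eight-channel blocks (III)

Let $(z_X;z_K)$ be one of

- $(B^0\to\bar D^{*0}X;\ B_s^0\to\bar D^{*0}\bar K)$, or the same with $D^{*0}$ or $\psi$ in place of $\bar D^{*0}$,
- $(B^+\to D^{*+}X;\ B^+\to D_s^{*+}\bar K)$,
- $(B^+\to\rho^+X;\ B^+\to K^{*+}\bar K)$.

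The rule is

$$\sum_XU_X(z_X-z_X')=z_K+z_K'. \tag{5}$$

At $\varepsilon=0$, $z_X=m(X)$, $z'_X=m(\tau X)$ and $z_K=z_K'=m(U)$, with $m$ an arbitrary linear form.

### D. The twenty-channel block (IV)

Let $M_{pq}$ be the amplitude for a neutral $B$ to decay to two neutral light mesons, and put

$$g_q=\tfrac12M_{qq}(U,U)-M_{qq}(K,\bar K),\qquad h=M_{ds}(K,U),\qquad h'=M_{sd}(\bar K,U).$$

The five rules are

$$h=h',\qquad g_d=h,\qquad g_s=-h, \tag{6}$$

$$M_{dd}(U,Z)-M_{ss}(U,Z)=M_{ds}(K,Z)+M_{sd}(\bar K,Z),\qquad Z=u,\ d+s. \tag{7}$$

One combination of (6) has a special role:

$$G\equiv g_d-g_s-h-h'=0. \tag{8}$$

At $\varepsilon=0$, for an arbitrary symmetric form $m$,

$$\begin{gathered}M_{dd}(X,Y)=m(X,Y),\qquad M_{ss}(X,Y)=m(\tau X,\tau Y),\\ M_{qq}(K,\bar K)=\tfrac12m(U,U),\qquad M_{ds}(K,X)=M_{sd}(\bar K,X)=m(U,\pi X).\end{gathered} \tag{9}$$

### E. Isospin

A final state now stands for its amplitude, and a subscript $+,0,s$ names the parent meson. In the $\bar D^*V$ sector,

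$$\begin{gathered}(D^{*-}\rho^+)_0-\sqrt2(\bar D^{*0}\rho^0)_0=(\bar D^{*0}\rho^+)_+,\\ (D^{*-}K^{*+})_0+(\bar D^{*0}K)_0=(\bar D^{*0}K^{*+})_+,\qquad (D^{*-}\rho^+)_s=\sqrt2(\bar D^{*0}\rho^0)_s .\end{gathered} \tag{10}$$

In the $D^*V$ sector,

$$\begin{gathered}\sqrt2(D^{*+}\rho^0)_++(D^{*0}\rho^+)_+=(D^{*+}\rho^-)_0-\sqrt2(D^{*0}\rho^0)_0,\\ (D^{*+}K)_++(D^{*0}K)_0=(D^{*0}K^{*+})_+,\\ \sqrt2(D_s^{*+}\rho^0)_+=(D_s^{*+}\rho^-)_0,\qquad (D^{*+}\rho^-)_s=\sqrt2(D^{*0}\rho^0)_s .\end{gathered} \tag{11}$$

In the charmless sector,

$$\begin{gathered}(\rho^+\rho^-)_0-(\rho^0\rho^0)_0=\sqrt2(\rho^+\rho^0)_+,\qquad (\rho^+\rho^-)_s=(\rho^0\rho^0)_s,\\ \sqrt2(K^{*+}\rho^0)_+-(\rho^+K)_+=(K^{*+}\rho^-)_0+\sqrt2(K\rho^0)_0 .\end{gathered} \tag{12}$$

No channel occurs in two isospin rules.

### F. Completeness

**Proposition 1.** In the order of Table 1, $\dim L_0=4,6,4,4,9$. The space $L_1$ is defined by (4)–(7) and (10)–(12), which are independent. The space $L_2$ is defined by (8) and (10)–(12). For $k\ge3$, $L_k$ is defined by (10)–(12) alone.

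*Proof.* The isospin rules follow from Table 1 for arbitrary diagram functions.

Consider two affine functions $f,g$ of two line variables, and the six quantities

$$f(0,0)+g(0,0),\quad f(1,1)+g(1,1),\quad f(0,1),\quad f(1,0),\quad g(0,1),\quad g(1,0). \tag{13}$$

The first two sum to the last four. All six vanish only if $f=-g\propto1-x_1-x_2$, where $x_1,x_2$ are the line variables. Hence they span five dimensions.

Block II has the form (13) with $(f,g)=(T,E)$. The six amplitudes of block III without a $u\bar u$ meson have this form with $(C,S)$ or $(A,S_A)$. In the charmless case, $P$, $P_A$ and $S$ are absorbed in these functions. This proves (4) and (5) on $L_1$.

For block IV put $\Pi=P+S$ and $W=P_A+S_S$, and let $\tilde q$ be the down-type flavor other than $q$. With $x=d,s$, Table 1 gives

$$\begin{aligned}
&M_{pq}(p\bar q,x)=\Pi(p,q,x),\qquad M_{pq}(p\bar q,u)=C(p,q)+S(p,q,u)\qquad(p\ne q),\\
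&M_{qq}(q,q)=2\Pi(q,q,q)+2W(q,q,q),\qquad M_{qq}(\tilde q,\tilde q)=2W(q,\tilde q,\tilde q),\\
&M_{qq}(K,\bar K)=P(q,q,\tilde q)+2P_A(q,d,s),\\
&M_{qq}(d,s)+M_{qq}(K,\bar K)=\Pi(q,q,\tilde q)+2W(q,d,s),\\
&M_{qq}(u,x)=\delta_{xq}[C(q,q)+S(q,q,u)]+S_E(q,x)+2S_S(q,u,x),\\
&M_{qq}(u,u)=2[E(q,u)+W(q,u,u)+S_E(q,u)] .
\end{aligned} \tag{14}$$

Constant diagrams give (9). For affine diagrams, $h$, $h'$, $g_d$ and $-g_s$ all equal minus the $x$-slope of $\Pi$, which proves (6). For $Z=d+s$, both sides of (7) equal $2\Pi(0,0,0)+2\Pi(1,1,1)$. For $Z=u$, (7) is again the relation among the quantities (13). Finally, $G$ is a sum of third differences of $\Pi$ and $W$, so it vanishes on $L_2$.

The rules are independent, as is seen by adding higher monomials. In the first four sectors, $T=pq$, $C=pq$ and $A=qx$ each violate only the rule of their own block. In the charmless sector take, in order,

$$T=pq,\quad A=qx,\quad C=pq,\quad P=pq,\quad P_A=xy,\quad P=qx,\quad P=pqx .$$

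Each violates a rule obeyed by all its predecessors. These rules are, respectively, (4), (5), (7) for $Z=u$, (7) for $Z=d+s$, $g_d=h$, $h=h'$, and (8).

The rules thus bound $\dim L_1$ by $11,17,9,9,24$. These bounds are attained, as follows.

- **$\bar D^*V$.** The diagrams $C,S$ and $E(q,u)$ give seven dimensions in block III. With that block fixed, $T$ and the $x$-slope of $E$ give four in block II.
- **$D^*V$.** There are the same eleven, and $A,S_A$ add six in $B^+$ decays. The null direction of (13) now changes $B^+\to D^{*0}\rho^+$.
- **$\psi V$ and $D^*\bar D^*$.** The counts are $7+2$ and $5+2+2$.
- **Charmless.** Among the twelve amplitudes in (14) without a $u$ meson, $\Pi$ gives three dimensions in those with $p\ne q$. At $\Pi=0$, $W$ gives three more. At $\Pi=W=0$, $P$ gives two more. Then $C,S_E$ add five and $E(q,u)$ adds two, so block IV has fifteen. With it fixed, $T$ and the $x$-slope of $E$ add four in block II, and $A,S_A$ add five in block III.

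The monomials above then give the stated $L_2$ and $L_3$.

Constant diagrams are independent in the first four sectors. In the charmless sector, $m,T,A,S_A$ give nine dimensions. There are no more, because all amplitudes vanish for

$$T=A=S=S_E=-C=-E=-P=-S_A=2P_A=-2S_S .\qquad\blacksquare$$

## 4. Relations among Observables

### A. Observables and main result

In the two tree-level sectors, a channel $f$ has a vector $z_f\in\mathbb C^3$ of transversity amplitudes. The rate, with phase space removed, and the angular distribution fix $z_f$ up to a phase. This gives five observables.

In the other sectors $z_f=(z_f^u,z_f^c)\in\mathbb C^3\otimes\mathbb C^2$. With the usual CP signs absorbed, the $B$ and $\bar B$ amplitudes are

$$\begin{pmatrix}\mathcal A_f\\ \bar{\mathcal A}_f\end{pmatrix}=\Lambda_qz_f,\qquad \Lambda_q=\begin{pmatrix}\lambda_u^q&\lambda_c^q\\ \lambda_u^{q*}&\lambda_c^{q*}\end{pmatrix}. \tag{15}$$

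A flavor-specific channel has ten observables. If the final state is self-conjugate, time dependence also fixes the phase between $\mathcal A_f$ and $\bar{\mathcal A}_f$, giving eleven [15].

The CKM elements and mixing phases are inputs. Discrete ambiguities of the angular analysis are taken as resolved. We do not use interference between different sectors or between overlapping resonances. The data therefore determine $z$ up to

$$z\to e^{i\xi}z,\qquad(\xi z)_f=(\theta_f+\eta_f\Omega_q)z_f,\qquad\Omega_q=\Lambda_q^{-1}\sigma_3\Lambda_q . \tag{16}$$

The angles are real, and $\eta_f$ is present only for flavor-specific $\Delta C=0$ channels.

Fix a generic point $a\in L_0$, meaning one outside a proper real algebraic subset. A *relation through order $k$* is a smooth function $F$ of the data such that $F=O(\varepsilon^{k+1})$ for every expansion (2) with $z^{(0)}$ near $a$. Let $N_k$ be the largest number of such relations with independent gradients at $a$. The gradient condition excludes trivial examples, such as the square of a lower-order relation.

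**Theorem.** The numbers $N_k$ are those of Table 2. The relations in the last column are exact consequences of isospin.

**Table 2.** Numbers of independent relations.

| Sector | Channels | Observables | $N_0$ | $N_1$ | $N_2$ | $N_{k\ge3}$ |
|---|---|---|---|---|---|---|
| $\bar D^*V$ | 16 | 80 | 57 | 20 | 13 | 13 |
| $D^*V$ | 24 | 120 | 85 | 27 | 17 | 17 |
| $\psi V$ | 10 | 106 | 60 | 7 | 0 | 0 |
| $D^*\bar D^*$ | 10 | 106 | 61 | 8 | 0 | 0 |
| charmless | 34 | 358 | 251 | 78 | 28 | 26 |
| total | 94 | 770 | 514 | 140 | 58 | 56 |

The proof occupies Sections 4B–4F.

### B. An upper bound

Let $\Psi_k$ be the linear map whose components are the independent rules defining $L_k$. Its target has real dimension $n_k$, which is 6 per rule in tree-level sectors and 12 per rule otherwise. Define the real-linear map

$$\Phi_k(\xi)=i\Psi_k(\xi a).$$

For a relation through order $k\ge1$, the choice $z=a+\varepsilon^kv$ shows that $dF$ vanishes on every $v\in L_k$. It also vanishes on the directions $i\xi a$. Hence $dF=w\circ\Psi_k$, where the real functional $w$ annihilates the image of $\Phi_k$. Therefore

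$$N_k\le n_k-\operatorname{rank}\Phi_k . \tag{17}$$

**Lemma.** Up to six generic vectors in $\mathbb C^3$ are independent over $\mathbb R$. For generic $v_i\in\mathbb C^3\otimes\mathbb C^2$, the vectors $v_i,\Omega_dv_i,\Omega_sv_i$ with $i\le r\le3$, together with $l$ further $v_i$, are independent over $\mathbb R$ whenever $3r+l\le12$.

*Proof.* The first statement is clear. For the second, $\Lambda_q^*=\sigma_1\Lambda_q$ implies $\Omega_q=iJ_q$, with $J_q$ real and $J_q^2=-1$. The eigenvectors of $\Omega_q$ determine $|\lambda_u^q/\lambda_c^q|$, which differs for $q=d$ and $q=s$. Thus $J_d\ne\pm J_s$, and some real $\zeta$ has $J_d\zeta$ and $J_s\zeta$ independent. Then $\zeta,\Omega_d\zeta,\Omega_s\zeta$ are independent over $\mathbb R$.

Take $v_i=e_i\otimes\zeta$ for $i\le r$, where the $e_i$ are the unit vectors of $\mathbb C^3$, and complete to an independent set. Independence is the nonvanishing of a polynomial, so it holds generically. ∎

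### C. The phase equations at first order

We solve $\Phi_1(\xi)=0$. Outside block IV, each rule involves $r\le3$ independent vectors at $\varepsilon=0$. By the Lemma it gives $r$ equations for the $\theta$'s, and separate equations for the $\eta$'s of each $q$.

For an isospin rule, these say that $\theta$ and $\eta$ are constant on the multiplet, with $\eta=0$ on self-conjugate channels. Rule (4) has $r=2$, and its channels $z_3,z_2'$ occur in no other rule. Rule (5) has $r=3$, and its channels $z_\omega,z_\phi,z_K$ occur in no other rule. In both cases these channels span all $r$ directions, so their $\theta$ equations are independent of all the others.

It follows that

$$\operatorname{rank}\Phi_1=5+2+3=10\quad(\bar D^*V),\qquad \operatorname{rank}\Phi_1=7+2+3+3=15\quad(D^*V),$$

where the first summand comes from isospin. In $\psi V$ and $D^*\bar D^*$, the single rule contains one flavor-specific channel of each $q$, and both $\eta$'s must vanish. The ranks are $3+2=5$ and $2+2=4$.

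Now consider block IV. Call $k_X$ the $\theta$ of $B^0\to KX$, and let $k$ be the diagonal operator with these entries. Put

$$\kappa=\tfrac12\sum_XU_X^2k_X,\qquad Z_k=\pi kU=(k-\kappa)U .$$

*The rule $h=h'$.* The three vectors $m(U,\pi X)$ satisfy only the relation $\sum_XU_Xm(U,\pi X)=0$. By the Lemma, the $\theta$ of $B_s^0\to\bar KX$ is $k_X+\beta$ for a constant $\beta$. Also, $\eta$ takes one value $\eta_s$ on the three $B^0$ channels and one value $\eta_d$ on the three $B_s^0$ channels. The $\eta$'s then cancel from $h$ and $h'$.

*The rules $g_d=h$ and $g_s=-h$.* The first becomes

$$\tfrac12\sum_{X,Y}U_XU_Y(\theta_{XY}-\theta_{K\bar K})\,m(X,Y)=m(U,Z_k).$$

The six entries of $m$ are independent, so we may compare coefficients. The second rule has the same form with $m(\tau X,\tau Y)$, because $-m(U,Z_k)=m(\tau U,\tau Z_k)$. Hence

$$\begin{aligned}B^0:&\quad\theta_{XY}=\alpha+k_X+k_Y,&\theta_{K\bar K}&=\alpha+2\kappa,\\ B_s^0:&\quad\theta_{XY}=\alpha'+k_X+k_Y,&\theta_{K\bar K}&=\alpha'+2\kappa .\end{aligned} \tag{18}$$

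*The rules (7).* Their two sides become

$$(\alpha+\alpha'+2\kappa)\,m(U,Z)+2m(U,\pi kZ)=(\beta+\eta_d\Omega_d+\eta_s\Omega_s)\,m(U,Z)+2m(U,\pi kZ).$$

Therefore

$$\eta_d=\eta_s=0,\qquad\beta=\alpha+\alpha'+2\kappa . \tag{19}$$

The twenty $\theta$'s of block IV thus depend on the five parameters $k_X,\alpha,\alpha'$. Each multiplet in (12) has exactly one channel in block IV, so isospin adds six independent $\theta$ equations. Blocks II and III add five. The total is $15+6+5=26$.

All sixteen charmless $\eta$'s vanish. Equation (19) removes six. Isospin then removes those of $\rho^+\rho^0$ and of the $K^*\rho$ multiplet, and (4) removes that of $B_s^0\to K^{*-}\rho^+$. Rule (5) makes the four $\eta$'s of each $q$ equal, which removes the rest. Hence $\operatorname{rank}\Phi_1=42$.

Since $n_1=30,42,12,12,120$, inequality (17) gives $N_1\le20,27,7,8,78$.

### D. The symmetry limit and isospin

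Suppose $\xi a\in L_0$. All $\eta$'s vanish, by Section 4C and by the Lemma applied to block I. The independent diagram vectors making up $a$ are independent over $\mathbb R$, so the diagonal operator $\theta$ must preserve $L_0$.

It follows that $\theta$ is constant on every set of channels obeying a minimal linear relation. The symmetry-limit forms in Section 3 link all channels within a block, and (10)–(12) link the blocks of their sectors. The numbers of free phases are therefore $1,1,2,3,1$. These phases preserve every $L_k$.

By the constant rank theorem, the data arising from $L_0$ near $a$ fill a submanifold of dimension

$$24-1,\quad36-1,\quad48-2,\quad48-3,\quad108-1 .$$

Its codimension is $N_0$. In particular, the data locally determine the magnitudes and phases of all independent diagram amplitudes, up to these overall phases.

The same argument applies to each isospin multiplet, on which $a$ is generic. A tree-level pair, triangle and quadrilateral give 5, 4 and 3 exact relations. The three rules in (12) give $12-3$, $12-1$ and $12-6$. These numbers saturate (17) whenever $L_k$ is defined by isospin alone. This proves the last column of Table 2, and the $N_2$ column outside the charmless sector.

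### E. Construction of the first-order relations

By Section 4D there is a smooth map from nearby data to a point $\hat a\in L_0$ that reproduces symmetric amplitudes up to the free overall phases. A local least-squares fit is one such map. After absorbing those phases, $\hat a=z^{(0)}+O(\varepsilon)$.

Fix each unmeasured phase by requiring the measured amplitude vector to have positive overlap with its counterpart in $\hat a$. Call the result $\tilde z$. It is a function of the data, and $\tilde z=e^{i\xi}z$ with $\xi=O(\varepsilon)$.

Let $w$ run over a smoothly chosen basis of the functionals that annihilate the image of $\Phi_1$ at $\hat a$. Since $\Psi_1z=O(\varepsilon^2)$, we have $\Psi_1\tilde z=\Phi_1(\xi)+O(\varepsilon^2)$. Hence

$$F_w\equiv w(\Psi_1\tilde z)=O(\varepsilon^2). \tag{20}$$

At $a$, the gradients are $w\circ\Psi_1$. They are independent because $\Psi_1$ is onto. This saturates (17) and proves the $N_1$ column.

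The construction also applies to a single rule. For example, $h=h'$ has phase rank $2+2+2$, and so gives six relations. They involve only the time-integrated, self-tagged decays $B^0\to K^{*0}(\rho^0,\omega,\phi)$ and $B_s^0\to\bar K^{*0}(\rho^0,\omega,\phi)$ and their conjugates, with arbitrary penguins.

### F. The two second-order relations

Consider the map $\xi\mapsto iG(\xi a)$. Up to the factor $i$, its image is spanned by the six entries of $m$ and by $\Omega_d,\Omega_s$ acting on the two independent vectors $m(U,\pi X)$. By the Lemma it has dimension 10 in $\mathbb R^{12}$.

Any choice of phases on block IV extends to one satisfying the isospin phase equations, by keeping them constant on multiplets. Thus this rank adds to the isospin rank, and (17) gives $N_2\le26+2$.

To attain the bound, take $\tilde z$ from Section 4E. Rephase it once more, using the smallest $\xi'$ for which $\Phi_1(\xi')$ cancels the orthogonal projection of $\Psi_1\tilde z$ on the image of $\Phi_1$. Both are evaluated at $\hat a$. The result is a smooth function of the data and has the form

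$$\check z=\exp\!\left[i\varepsilon\xi_1+i\varepsilon^2\xi_2+O(\varepsilon^3)\right]z,\qquad \xi_1z^{(0)}\in L_1 .$$

So $\xi_1$ is one of the solutions found in Section 4C.

The key fact is that

$$G(\xi_1v)=0\qquad\text{for every }v\in L_1 . \tag{21}$$

To see this, use $kU=\kappa U+Z_k$. By (18), multiplication by $\xi_1$ acts as

$$\begin{aligned}g_d&\to(\alpha+2\kappa)g_d+M_{dd}(U,Z_k),& h&\to\kappa h+M_{ds}(K,Z_k),\\ g_s&\to(\alpha'+2\kappa)g_s+M_{ss}(U,Z_k),& h'&\to(\kappa+\beta)h'+M_{sd}(\bar K,Z_k).\end{aligned}$$

In $G$, the four terms containing the singlet $Z_k$ cancel by (7). By (6), the others sum to $(\alpha+\alpha'+2\kappa-\beta)h$, which vanishes by (19). This proves (21).

Now $G(z)=O(\varepsilon^3)$ and $G(\xi_1z^{(0)})=0$, so

$$G(\check z)=\varepsilon^2\left[iG(\xi_2z^{(0)})+iG(\xi_1z^{(1)})-\tfrac12G(\xi_1^2z^{(0)})\right]+O(\varepsilon^3).$$

The last two terms in the bracket vanish by (21), with $v=z^{(1)}$ and $v=\xi_1z^{(0)}$. Let $w_1,w_2$ be independent functionals annihilating the ten-dimensional image at $\hat a$. They remove the first term up to a relative correction $O(\varepsilon)$. Therefore

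$$w_1\big(G(\check z)\big)=O(\varepsilon^3),\qquad w_2\big(G(\check z)\big)=O(\varepsilon^3). \tag{22}$$

The gradients $w_j\circ G$ are independent of each other and of the isospin gradients. Hence $N_2=28$, and the Theorem is proved. ∎

### G. Closed forms for tree-level decays

Let $R_f=z_fz_f^\dagger$ be the measured polarization matrix, with CKM factors and phase space removed.

For block II, put $\Sigma_i=R_i+R_i'$ and $\bar z_i=(z_i+z_i')/2$. Then $\Sigma_i=2\bar z_i\bar z_i^\dagger+O(\varepsilon^2)$ and $\bar z_1=\bar z_2+\bar z_3+O(\varepsilon^2)$. Define

$$(R\wedge R')_{ab}=\epsilon_{acd}\,\epsilon_{bef}\,R_{ce}R'_{df}.$$

For rank-one matrices this equals $(z\times z')(z\times z')^\dagger$. The three cross products of the sides of a triangle agree up to sign, so

$$\Sigma_1\wedge\Sigma_2=\Sigma_2\wedge\Sigma_3=\Sigma_3\wedge\Sigma_1\qquad\text{up to }O(\varepsilon^2). \tag{23}$$

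These equations require coplanarity, which is two conditions, and two equalities of moduli. They are the four relations of the block. Their protection also follows from the $d\leftrightarrow s$ argument of Ref. [10].

That argument does not apply directly to block III, because $d\leftrightarrow s$ does not permute $\rho^0,\omega,\phi$. Define the observable

$$[f\,g\,h]=|\det(z_f,z_g,z_h)|=\sqrt{\det(R_f+R_g+R_h)} .$$

For ideal mixing, the three relations of the block are

$$[\rho\,\omega\phi]+[\omega'\omega\phi]-[\rho'\omega\phi]=\sqrt2\,\big([K\omega\phi]+[K'\omega\phi]-[\phi'\omega\phi]\big)+O(\varepsilon^2), \tag{24}$$

$$[\omega\,\rho\phi]+[\rho'\rho\phi]-[\omega'\rho\phi]=\sqrt2\,\big([K\rho\phi]+[K'\rho\phi]-[\phi'\rho\phi]\big)+O(\varepsilon^2), \tag{25}$$

and (24) with primed and unprimed channels exchanged.

To prove (24), apply $\det(\,\cdot\,,z_\omega,z_\phi)$ to (5). At $\varepsilon=0$, its values on $\rho,\rho',\omega',\phi',K,K'$ are a common factor times

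$$\sqrt2,\quad 1/\sqrt2,\quad 1/\sqrt2,\quad -1,\quad -1,\quad -1 .$$

A nonzero real number with an $O(\varepsilon)$ complex correction has modulus equal to the absolute value of its real part, up to $O(\varepsilon^2)$. Taking the real part of the sum rule therefore gives (24). The other two relations follow in the same way.

On $(m(u),m(d),m(s))$, the three determinants take values proportional to $(1,-1,0)$, $(1,1,0)$ and $(1,0,-1)$. The relations are thus independent. For nearly ideal mixing, the same derivation applies with the physical $U_X$ as coefficients.

### H. Branching fractions alone

**Proposition 2.** Suppose a relation through first order depends only on helicity-summed $B$ and $\bar B$ rates. Then its gradient is that of an exact isospin relation.

*Proof.* We have $dF=w\circ\Psi_1$, with one multiplier for each rule. We also have

$$dF=\sum_f\mathrm{Re}\left(\mu_f\mathcal A_f^\dagger\,\delta\mathcal A_f+\bar\mu_f\bar{\mathcal A}_f^\dagger\,\delta\bar{\mathcal A}_f\right)$$

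with real $\mu_f,\bar\mu_f$. The barred terms are absent in tree-level sectors.

Take a real direction $(r_f)$ that obeys the rules and involves only channels with the same $q$. Then $\sum_fr_f\mu_f\mathcal A_f=0$, and likewise for the barred quantities. If these amplitudes are independent over $\mathbb R$, every channel with $r_f\neq0$ drops out of $dF$.

The directions $(z_3,z_2')=(1,-1)$ and $(z_\omega,z_\phi)=(U_\phi,-U_\omega)$ remove the multipliers of (4) and (5).

In block IV, take a generic form with $M_{dd}(U,\cdot)=0$ and $M_{dd}(\rho^0,\rho^0)=0$. It removes the five channels $B^0\to XY$ other than $\rho^0\rho^0$. Rules (6) and (7) contain these amplitudes only through $M_{dd}(U,Q)$, where the three components of $Q$ are the multipliers of $g_d=h$ and of (7). The $\omega\omega$, $\phi\phi$ and $\rho^0\omega$ coefficients force $Q=0$.

The same step for $B_s^0$ removes $g_s=-h$. The direction $(U_\phi,-U_\omega)$ in $B_s^0\to\bar K(\omega,\phi)$ obeys the remaining rules and removes $h=h'$. Only isospin multipliers are left, and by Section 4D these give gradients of exact relations. ∎

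## 5. Summary and Conclusions

We have counted and constructed the relations that flavor SU(3) imposes on $B\to VV$ observables, without $s$-wave dominance, the OZI rule or the neglect of penguins. Our conclusions are as follows.

- Beyond isospin, there are exactly 458 relations in the symmetry limit, 84 through first order, two through second order and none through third order.
- The first-order relations are given by (20). The 17 non-isospin relations of the tree-level sectors have the closed forms (23)–(25).
- Of the 84 relations, 52 are charmless. They test the Standard Model with first-order breaking of every diagram left arbitrary, and so address the question left open in Ref. [5]. The two relations (22) receive corrections only at $O(\varepsilon^3)$.
- No combination of branching-fraction relations such as those of Ref. [2], linear or not, cancels the first-order breaking, apart from isospin relations. Angular information is essential.

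These results are statements about the expansion in $\varepsilon$ at generic amplitudes. The coefficients of the remainders can be large when some amplitudes are small or nearly dependent. Dynamical assumptions, such as relations between electroweak penguins and trees, can supply further relations. The protected relations need full angular analyses of channels, several of them rare, that have not all been measured. We have therefore made no numerical test.
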